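\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\en}{\mathcal{E}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title{Shrinking Voronoi cells and uncertainty principles at low energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the uncertainty principle of Stollmann and Stolz for
divergence form operators with measurable coefficients on convex domains. The
proof moves each point straight towards a nearby ball of the observation set.
It covers the full energy range of their theorem and removes the logarithmic
correction from the constant.
\end{abstract}

\section{Introduction}

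A function with little kinetic energy varies slowly, so it should not be able
to avoid a set that has some bulk near every point of space. Lower bounds for
the mass it must leave on such a set are called uncertainty principles. For the
Laplacian on $\RR^d$ they are provided by Logvinenko--Sereda theorems
\cite{Kov}. Since the work of Bourgain and Kenig \cite{BK} they have been a
standard tool for random Schr\"odinger operators, where they are usually
derived from Carleman estimates, see \cite{NTTV,TV}. That route requires
regular leading coefficients, because unique continuation can fail below the
Lipschitz class \cite{Mil}.

Stollmann and Stolz \cite{SS} showed that no regularity is needed at low
energy. If the set contains a ball of radius $\delta$ inside every ball of
radius $R$ centered in the domain, their estimate holds up to energies of order
$\delta^{d-2}/R^d$. Following a strategy developed for graphs in \cite{LSS},
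they bound a Dirichlet Laplacian from below, pass to a finite potential barrier
by means of reflected Brownian motion, and conclude with an abstract result
from \cite{BLS}.

Two much simpler approaches were found recently, by B\"ottcher, Stollmann and
Tautenhahn \cite{BST} and by Lenz and Stollmann \cite{LS}. Both cover the space
by bounded pieces and apply a Poincar\'e inequality on each piece. They allow
more general sets and, in \cite{LS}, far more general spaces. However, the
energies they reach are of the order of the Poincar\'e gap times the density of
the set, which in the present situation is $R^{-2}(\delta/R)^d$. This is
smaller than the threshold of \cite{SS} by the factor $(\delta/R)^2$. Our aim
is to obtain the full range by an argument that needs neither a Poincar\'e
inequality nor a covering with bounded overlap.

We work in the setting of \cite{SS}. Let $G\subset\RR^d$ be open and convex,
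possibly unbounded, and let $\|\cdot\|$ be the norm of $L^2(G)$. Closed and
open balls are written $B_r(x)$ and $U_r(x)$. For $0<\delta\le R$, a closed
subset $B$ of $G$ is \emph{$(R,\delta)$-relatively dense} in $G$ if
\begin{equation}\label{dense}
\forall\,x\in G\;\;\exists\,y\in B:\quad B_\delta(y)\subset B\cap B_R(x).
\end{equation}
Let $\mathbf a$ be a bounded measurable function on $G$ whose values are
symmetric $d\times d$ matrices, with
\begin{equation}\label{elliptic}
\mathbf a(x)\ge\eta_0>0 .
\end{equation}
The form
\begin{equation}\label{form}
\en_{\mathbf a}[u]:=\frac12\int_G(\mathbf a\nabla u\mid\nabla u)\,dx,
\qquad u\in W^{1,2}(G),
\end{equation}
defines a selfadjoint operator $H^G_{\mathbf a}$, with spectral projections
$P_I(H^G_{\mathbf a})$. When $\mathbf a$ is the identity matrix we write $\en$
and $H^G$.

\begin{theorem}\label{main}
Let $d\ge3$, let $G\subset\RR^d$ be open and convex, let $B$ be
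$(R,\delta)$-relatively dense in $G$, and let $\mathbf a$ satisfy
\eqref{elliptic}. Then
\begin{equation}\label{eq:main}
\|f1_B\|^2\ge\frac14\left(\frac\delta R\right)^d\|f\|^2
\end{equation}
for every $f$ in the range of $P_I(H^G_{\mathbf a})$, where
\begin{equation}\label{I}
I=\left[0,\;\frac{(d-2)^2}{32}\,\eta_0\,\frac{\delta^{d-2}}{R^d}\right].
\end{equation}
\end{theorem}

In \cite[Theorem 1.1]{SS} the interval is $[0,C\eta_0\delta^{d-2}/R^d]$ and the
conclusion reads $\|f1_B\|^2\ge\eta_0\kappa\|f\|^2$, where
\begin{equation}\label{kappa}
\kappa=c\left(\frac\delta R\right)^d
\left[\frac b{(R\wedge R_G)^2}
+\left|\log\frac{a\delta^{d-2}}{R^d}\right|\right]^{-2},
\end{equation}
$R_G$ is the inradius of $G$, and $a,b,C,c>0$ depend only on $d$. The factor
$\eta_0$ in front of $\kappa$ needs a correction: for large $\eta_0$ the
printed inequality would give $\|f1_B\|>\|f\|$, see Appendix~\ref{app}.
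Theorem~\ref{main} implies the printed inequality for $\eta_0\le1$, and the
inequality without this factor for every $\eta_0>0$
(Corollary~\ref{cor:SS}). It also shows that the square bracket in
\eqref{kappa} can be dropped.

The proof rests on one observation. Take finitely many of the balls
$B_\delta(y)$ from \eqref{dense}, and shrink the Voronoi cell of each center
$y$ towards $y$ by a factor $t$. Every cell stays inside itself, so no two
points collide, and volumes are multiplied by exactly $t^d$. At $t=\delta/R$
all points within distance $R$ of a center have arrived in $B$. Integrating
$\nabla f$ along this motion gives the inequality of Section~\ref{sec:bound},
and the spectral theorem turns it into Theorem~\ref{main} in
Section~\ref{sec:uncert}. Apart from calculus, we use only Minkowski's integral
inequality and the density of smooth functions in $W^{1,2}(G)$.

The individual ideas have a history. Voronoi cells and integration along rays
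are used in \cite[Section 2]{SS}, for well separated centers and functions
that vanish on the balls. The comparison of $f(x)$ with $f(tx)$ on a single
ball is familiar in homogenization, see for instance \cite[Lemma 2.5]{Hei}.
Shrinking Voronoi cells is a known way to compare the volumes of parallel sets.
Such comparisons go back to Kneser \cite{Kne}, and a recent instance of the
argument is \cite[Appendix A]{MMS}. Our contribution is to apply the shrinking
map to $f$ and $\nabla f$ at once. Then $f$ need not vanish on $B$ and the
centers need not be separated, which makes the remaining steps of \cite{SS}
unnecessary.

\section{A lower bound for the energy on convex domains with a relatively dense
subset}\label{sec:bound}

The following inequality contains all the geometry and involves no operator.

\begin{theorem}\label{key}
Let $d\ge3$, let $G\subset\RR^d$ be open and convex, and let $B$ be
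$(R,\delta)$-relatively dense in $G$. Then, for all $f\in W^{1,2}(G)$,
\begin{equation}\label{eq:key}
\left(\frac\delta R\right)^{d/2}\|f\|
\le\|f1_B\|+\frac{2\delta}{d-2}\,\|\nabla f\| .
\end{equation}
\end{theorem}

\begin{proof}
For every open set $G$, the space $C^\infty(G)\cap W^{1,2}(G)$ is dense in
$W^{1,2}(G)$ \cite{MS}. So we may assume that $f$ is smooth. By monotone
convergence it suffices to prove \eqref{eq:key} with $\|f1_K\|$ in place of
$\|f\|$, for an arbitrary compact set $K\subset G$.

The points $x,y$ in \eqref{dense} satisfy $|x-y|\le R-\delta<R$. Hence $K$ is
covered by finitely many balls $U_R(y_1),\dots,U_R(y_n)$ with distinct centers
such that $B_\delta(y_j)\subset B$. The cells
\[
V_j:=\{x\in G\cap U_R(y_j) : |x-y_j|<|x-y_k|\text{ for all }k\ne j\}
\]
are open, convex and pairwise disjoint, and $y_j\in V_j$. Their union $V$
contains every point of $K$ that has a unique nearest center. It therefore
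contains $K$ up to a null set, namely a subset of finitely many hyperplanes.
For $0<t\le1$ define
\[
T_tx:=y_j+t(x-y_j),\qquad x\in V_j .
\]
Convexity gives $T_tV_j\subset V_j$, so the sets $T_tV_j$ are disjoint subsets
of $G$. Changing variables in each cell, we get
\begin{equation}\label{shrink}
\int_V|g(T_tx)|^2\,dx=t^{-d}\sum_{j=1}^n\int_{T_tV_j}|g(z)|^2\,dz
\le t^{-d}\|g\|^2\qquad\text{for }g\in L^2(G).
\end{equation}

Put $\theta:=\delta/R$. For $x\in V_j$, the path $t\mapsto T_tx$,
$\theta\le t\le1$, runs in $G$ with speed $|x-y_j|<R$, from the point
$T_\theta x\in U_\delta(y_j)\subset B$ to $x$. Thus
\[
|f(x)|\le|(f1_B)(T_\theta x)|+R\int_\theta^1|\nabla f(T_tx)|\,dt,
\qquad x\in V .
\]
Take the norm in $L^2(V)$ and move it under the integral sign by Minkowski's
inequality. By \eqref{shrink}, applied to $g=f1_B$ and to $g=|\nabla f|$,
\begin{equation}\label{alld}
\|f1_K\|\le\theta^{-d/2}\|f1_B\|+R\,\|\nabla f\|\int_\theta^1t^{-d/2}\,dt .
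\end{equation}
The integral is at most $\frac2{d-2}\theta^{1-d/2}$, and $R\theta=\delta$.
Multiplying by $\theta^{d/2}$ finishes the proof.
\end{proof}

\begin{rem}
The assumption $d\ge3$ enters only after \eqref{alld}. Thus \eqref{eq:key}
holds in all dimensions if $2\delta/(d-2)$ is replaced by
$\delta\log(R/\delta)$ for $d=2$ and by $2\sqrt{\delta R}$ for $d=1$.
\end{rem}

The lower bounds for Dirichlet Laplacians and for large coupling, which are
intermediate steps in \cite{SS}, now come out as consequences. They are not
needed for Theorem~\ref{main}.

\begin{corollary}\label{cor:lower}
Under the assumptions of Theorem~\ref{key}, for every $\beta>0$,
\begin{equation}\label{coupling}
\inf\sigma(H^G+\beta1_B)\ge\left(\frac\delta R\right)^d
\left(\frac1\beta+\frac{8\delta^2}{(d-2)^2}\right)^{-1}.
\end{equation}
Moreover, every $f\in W^{1,2}(G)$ that vanishes almost everywhere on $B$
satisfies
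\begin{equation}\label{dirichlet}
\en[f]\ge\frac{(d-2)^2}8\,\frac{\delta^{d-2}}{R^d}\,\|f\|^2 .
\end{equation}
\end{corollary}

\begin{proof}
By the Cauchy--Schwarz inequality in $\RR^2$, the square of the right hand side
of \eqref{eq:key} is at most
\[
\left(\frac1\beta+\frac{8\delta^2}{(d-2)^2}\right)
\left(\beta\|f1_B\|^2+\en[f]\right).
\]
This gives \eqref{coupling}. For \eqref{dirichlet}, put $f1_B=0$ in
\eqref{eq:key} and square.
\end{proof}

Estimate \eqref{dirichlet} contains \cite[Theorem 2.5]{SS}, where the constant
is $d(d-2)/3^d$. As explained there, $\delta^{d-2}/R^d$ is a capacity per unit
volume, the quantity that governs the crushed ice problem of Rauch and Taylor
\cite{RT}. In our proof it arises from the integral in \eqref{alld}.

\section{The uncertainty principle: Proof of Theorem~\ref{main}}
\label{sec:uncert}

We prove a slightly more general statement. For a nonnegative selfadjoint
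operator $H^\sharp$ in $L^2(G)$ with form $\en^\sharp$, the inequality
$H^\sharp\ge\eta_0H^G$ means that the domain of $\en^\sharp$ lies in
$W^{1,2}(G)$ and that $\en^\sharp\ge\eta_0\en$ on this domain.

\begin{theorem}\label{general}
Let $d$, $G$ and $B$ be as in Theorem~\ref{key}, let $H^\sharp\ge\eta_0H^G$
with $\eta_0>0$, and let $0\le s<1$. Then
\[
\|f1_B\|^2\ge(1-s)^2\left(\frac\delta R\right)^d\|f\|^2
\]
for every $f$ in the range of $P_{[0,E_s]}(H^\sharp)$, where
\[
E_s:=s^2\,\frac{(d-2)^2}8\,\eta_0\,\frac{\delta^{d-2}}{R^d}.
\]
\end{theorem}

\begin{proof}
By the spectral theorem, $f$ lies in the domain of $\en^\sharp$ and
\[
\frac{\eta_0}2\|\nabla f\|^2\le\en^\sharp[f]\le E_s\|f\|^2 .
\]
Hence $\frac{2\delta}{d-2}\|\nabla f\|\le s(\delta/R)^{d/2}\|f\|$. Insert this
into \eqref{eq:key}.
\end{proof}

By \eqref{elliptic} we have $H^G_{\mathbf a}\ge\eta_0H^G$, so the choice
$s=\frac12$ proves Theorem~\ref{main}. It remains to compare the constants with
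those of \cite{SS}.

\begin{corollary}\label{cor:SS}
Let $a=1/e$, $b=1$, $c=1/4$ and $C=(d-2)^2/32$, and define $\kappa$ by
\eqref{kappa}. Under the assumptions of Theorem~\ref{main}, every $f$ in the
range of $P_I(H^G_{\mathbf a})$, $I=[0,C\eta_0\delta^{d-2}/R^d]$, satisfies
\[
\|f1_B\|^2\ge\kappa\|f\|^2\ge\min\{\eta_0,1\}\,\kappa\|f\|^2 .
\]
\end{corollary}

\begin{proof}
By \eqref{eq:main}, it suffices to show that the square bracket in
\eqref{kappa} is at least $1$. If $R\le1$, its first term is at least $1$. If
$R>1$, then $\delta^{d-2}/R^d\le R^{-2}<1$, so its second term is at least $1$.
\end{proof}

We close with two comments.
\begin{itemize}
\item[(i)] Theorem~\ref{general} also covers added nonnegative potentials, and
Dirichlet or periodic boundary conditions, since these only increase the form
or restrict its domain.
\item[(ii)] The more technical \cite[Theorem 4.1]{SS} follows as well. For
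$\beta=(d-2)^2/(8\delta^2)$ and $E=C\delta^{d-2}/R^d$, with $C$ as above,
\eqref{coupling} gives
\[
\frac{\inf\sigma(H^G+\beta1_B)-E}\beta\ge\frac14\left(\frac\delta R\right)^d
\ge\kappa .
\]
\end{itemize}

\appendix

\section{A small ball inside a large ball}\label{app}

One example accounts for the correction mentioned in the introduction and shows
how far the estimates can be improved.

\begin{example}
Let $R\ge5\delta$, $G=U_{R-\delta}(0)$ and $B=B_\delta(0)$. Then \eqref{dense}
holds with $y=0$ for every $x\in G$.

(a) The function $f=1$ lies in the kernel of $H^G_{\mathbf a}$ for every
$\mathbf a$, and
\[
\frac{\|f1_B\|^2}{\|f\|^2}=\left(\frac\delta{R-\delta}\right)^d<1 .
\]
Take $\mathbf a$ to be $\eta_0$ times the identity matrix. Whatever $a,b,c$
are, the number $\kappa$ in \eqref{kappa} is positive and independent of
$\eta_0$. So $\|f1_B\|^2\ge\eta_0\kappa\|f\|^2$ fails for
$\eta_0\ge1/\kappa$. Letting $\delta/R\to0$, we also see that the left hand
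side of \eqref{eq:key} cannot be multiplied by any constant larger than $1$.

(b) As in \cite[Proposition 2.1]{SS}, let
$g(x)=\min\{1,\max\{0,|x|/\delta-1\}\}$, which vanishes on $B$. With $\omega_d$
the volume of the unit ball,
\[
\|\nabla g\|^2\le2^d\omega_d\,\delta^{d-2},\qquad
\|g\|^2\ge\omega_d\left((R-\delta)^d-(2\delta)^d\right)
\ge\frac{\omega_d}2\left(\frac R2\right)^d .
\]
Hence $\en[g]\le4^d\delta^{d-2}R^{-d}\|g\|^2$. Up to a dimensional constant,
$\delta^{d-2}/R^d$ is therefore the largest threshold below which a bound on
the energy alone forces a function to have mass on $B$.
\end{example}

\end{document}
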